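\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\m}{\mathrm m}
\newcommand{\im}{\operatorname{im}}
\newcommand{\one}{\mathbf 1}
\newcommand{\s}{\mathsf}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title{Mahler measures of five exact polynomials and $L$-values of elliptic curves at $s=3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove five conjectures of Boyd and Brunault that express Mahler measures of three-variable polynomials through $L(E,3)$, for elliptic curves $E$ of conductor $14$, $20$, $24$ and $36$. The proof moves the integrals to modular curves, where a four-point identity for Siegel units turns them into Rankin--Selberg integrals.
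\end{abstract}

\maketitle

\section*{Introduction}

The Mahler measure $\m(F)$ of a polynomial $F$ is the mean of $\log|F|$ on the unit torus. Deninger \cite{Den} interpreted it as a regulator, which explains why it is often a special value of an $L$-function. In 2003 Boyd and Rodriguez Villegas found numerically that some three-variable polynomials, of the kind called exact, satisfy
$$\m(F)=-r\,L'(E,-1),\qquad r\in\mathbb Q,$$
for an elliptic curve $E/\mathbb Q$. Boyd \cite{Boyd} and Brunault recorded a list of such conjectures; see \cite[p.~81]{BZbook} and \cite[Table~1]{Trieu}.

The relevant regulator is that of $K_4(E)$. Lal\'\i n \cite{Lalin} and Trieu \cite{Trieu} obtained these identities up to an unknown rational factor, assuming Beilinson's conjecture. As far as we know, the only one proved so far is $\m((1+x)(1+y)+z)=-2L'(E_{15},-1)$. It is due to Brunault \cite{Br15}, who combined a computer calculation with a regulator formula of Brunault and Zudilin \cite{BZ}. We prove five more. Below, $E_N$ denotes an elliptic curve of conductor $N$, which is unique up to isogeny in each case.

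\begin{theorem}[Mahler measures]\label{main}
For each row of the following table,
$$\m(F_j)=-r_jL'(E_N,-1)=\frac{r_jN^2}{8\pi^4}L(E_N,3).$$
$$\begin{array}{c|l|c|c}
j&F_j&N&r_j\\\hline
1&(1+x)^2+y+z&24&1\\
2&(1+x)^2+(1-x)(y+z)&20&2\\
3&(1+x)(1+y)(x+y)+z&14&3\\
4&1+x+y+z+xy+xz+yz&14&5/2\\
5&1+x+y+z+xy+xz+yz-xyz&36&1/2
\end{array}$$
\end{theorem}

The second equality is the functional equation. The first two rows were conjectured in \cite{Boyd}, the third appears in \cite{BZbook}, and the last two are Brunault's. The remaining entries of \cite[Table~1]{Trieu}, of conductors $21$, $90$ and $225$, are not proved here.

Our main tool holds on every modular curve. Consider a real $1$-form $\alpha$ on a compact Riemann surface $X$, with finitely many singularities of size $O(|\log|z||^c/|z|)$. Let $\cl\alpha\in H^1(X,\mathbb R)$ be the class of the harmonic form that has the same integrals as $\alpha$ against all holomorphic $1$-forms.

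Write $\tau=u+iv$ and $e(t)=e^{2\pi it}$. For $a=a'\tau+a''$ with $a',a''\in\mathbb R/\mathbb Z$, and $\lambda=m\tau+n$ with $m,n\in\mathbb Z$, put $\chi_\lambda(a)=e(na'-ma'')$. For torsion points $a,b$ define
$$g_a=-\frac1{2\pi}\sum_{\lambda\ne0}\chi_\lambda(a)\frac v{|\lambda|^2},\qquad
\mathcal E_a=\sum_{\lambda\neq0}\chi_\lambda(a)\frac{v}{\lambda^2\bar\lambda},\qquad
\{a,b\}=\frac1{8\pi^3}\cl{\operatorname{Re}(i\,\mathcal E_a\mathcal E_b\,d\tau)},$$
with the convention $g_0=0$. By Kronecker's limit formula, $g_a$ is the logarithm of the absolute value of a Siegel unit. The symbol $\{a,b\}$ is symmetric, and odd in each argument.

\begin{theorem}[Four-point identity]\label{four}
Let $a_i$, $i\in\mathbb Z/4$, be nonzero torsion points with sum $0$ and with $a_1+a_2\neq0$. Put $g_i=g_{a_i}$, $g_{ij}=g_{a_i+a_j}$ and
$$\Theta=g_0g_2\,d(g_1+g_3)+g_1g_3\,d(g_0+g_2)-(g_0-g_1)(g_2-g_3)\,dg_{01}-(g_1-g_2)(g_3-g_0)\,dg_{12}.$$
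On any modular curve over which the $a_i$ are defined,
$$\cl\Theta=\tfrac12\sum_i\{a_i,a_{i+1}\}-\{a_0,a_2\}-\{a_1,a_3\}.$$
\end{theorem}

The degenerate case $a_0+a_1=0$ corresponds, in another normalization, to the cuspidal part of \cite[Theorem~2]{BZ}. The form $\Theta$ is modelled on Goncharov's coproduct for Hodge correlators \cite{GonH}. The passage from Mahler measures to regulators follows Lal\'\i n \cite{Lalin}, and the unfolding in Section~4 is Beilinson's method \cite{Bei}. In conductor $20$ our functions are not modular units, and we use three concurrent lines in the manner of Mellit \cite{Mellit}.

Section~1 gives rough bounds for the five measures. Section~2 writes each measure as a period of a class $\cl\alpha$, and Section~3 proves Theorem~\ref{four}. Section~4 collects preliminaries on four modular curves of genus one. Section~5 shows that each measure is an integer multiple of half its conjectured value, and the bounds then determine the integer.

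\section{Some numerical estimates}

Put $\m_j=\m(F_j)$ and $M_j=r_jN^2L(E_N,3)/(8\pi^4)$. Let $\mathbb E$ be the mean over $|x|=|y|=1$, and set
$$(x_0,x_1,x_2)=(x,y,1/xy),\qquad K=(1+x_0)(1+x_1)(1+x_2).$$
On the torus, $K$ is real and has critical values $8,0,-1$. After a monomial substitution, Jensen's formula gives $\m_j=\mathbb E\log^+|\Phi_j|$, where
$$\Phi_1=\frac{(1+x)^2}{1+y},\quad \Phi_2=\frac{(1+x)^2}{(1-x)(1+y)},\quad \Phi_3=K,\quad \Phi_{3+k}=1-\frac{kxy}{(1+x)(1+y)}\quad(k=1,2).$$

\begin{lemma}\label{bounds}
We have $\m_j>M_j/2$ for $j=1,2,4,5$, and $\m_j<3M_j/2$ for $j=1,2,3,5$.
\end{lemma}

\begin{proof}
For $N=24,20,14,36$, the Euler factors of $L(E_N,3)$ at $2$ and $3$ have product $\frac{27}{28}$, $\frac{243}{262}$, $\frac89\cdot\frac{243}{262}$, $1$. By Hasse's bound, the other factors contribute between $e^{-0.09}$ and $e^{0.09}$. Hence $M_1,\dots,M_5$ lie respectively in
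$$(0.65,0.78),\quad(0.87,1.05),\quad(0.56,0.69),\quad(0.47,0.57),\quad(0.75,0.91).$$

On the half torus $\operatorname{Re}x>0$, the function $\log|1\pm x|$ contributes $\pm c$ to the mean, where $c=L(\chi_{-4},2)/\pi>0.29$. Therefore
$$\m_1\ge2c,\quad \m_2\geq3c,\quad \m_4\ge\m(1+x+y)\ge c,\quad \m_5\geq\m(1+x+y-xy)=2c.$$

By concavity, $\m_1\le\log\mathbb E\max(|1+x|^2,2)=\log(2+2/\pi)<0.97$. The $L^2$ norms give $\m_2\le\log\sqrt{10}$ and $\m_5\le\log\sqrt8$. Finally, the three functions $\log|1+x_i|$ are pairwise independent, with mean $0$ and variance $\pi^2/12$. So $\m_3=\frac12\mathbb E\bigl|\log|K|\bigr|\le\pi/4$.
\end{proof}

\section{Reduction to cubic forms}

This section proves Proposition~\ref{reduction}, which expresses $\m_j$ as a period on a curve of genus one. We use two properties of $\cl\cdot$ throughout. It vanishes on the differential of any polynomial in functions $\log|f|$. It also commutes with pullback by nonconstant holomorphic maps. In particular it vanishes on forms pulled back from $\mathbb P^1$, and on forms fixed by an automorphism that acts as $-1$ on $H^1$.

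Let $D$ be the Bloch--Wigner dilogarithm, so that $dD(f)=\log|f|\,d\arg(1-f)-\log|1-f|\,d\arg f$.

\begin{lemma}\label{reg}
Let $f_l,h_l$ be finitely many meromorphic functions on a compact Riemann surface, with $D(f_l)=0$ at the zeros and poles of $h_l$, and let $n_l\in\mathbb Q$. Put $a_l=\log|f_l|$, $b_l=\log|1-f_l|$, $c_l=\log|h_l|$. Suppose that
$$\sum n_l\,c_l\,da_l\wedge db_l=d\alpha$$
as polynomial forms in a basis of the span of these functions, where $\alpha$ has homogeneous quadratic coefficients. Then for any cycle $\gamma$ on which all $|h_l|=1$,
$$\int_\gamma\sum n_lD(f_l)\,d\arg h_l=4\cl\alpha(\gamma).$$
\end{lemma}

\begin{proof}
Put $\vartheta_l=a_l\,db_l-b_l\,da_l$. Up to sign, Goncharov's regulator form \cite{GonR} is
$$\varrho=\sum n_l\bigl(D(f_l)\,d\arg h_l+\tfrac13c_l\vartheta_l\bigr).$$
We have $dD(f_l)=*\vartheta_l$ and $d\arg h_l=*dc_l$. So $d\varrho$ is $\frac23$ times the contraction of $\sum n_l\,da_l\wedge db_l\wedge dc_l=d\,d\alpha=0$ with the Euler vector field.

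The condition on $D(f_l)$ says that $\varrho$ has no residues. Hence $\cl\varrho$ is its de Rham class. Any singularity of $\varrho$ on $\gamma$ is $O(|\log|z||)$ and does not affect the period.

Integration by parts against a harmonic form gives $\cl{D(f_l)\,d\arg h_l}=\cl{c_l\vartheta_l}$. By Cartan's formula, $\sum n_lc_l\vartheta_l-3\alpha$ is exact. Thus $\cl\varrho=\frac43\cdot3\cl\alpha$.
\end{proof}

Consider the smooth projective curves
$$W_1:\ x+2+\tfrac1x=t+\tfrac1t,\ \ y=t^2;\qquad W_2:\ s(1+x)^2=(1-x)(1-xs^2),\ \ y=-xs^2;$$
$$W_3=W_4:\ K=1;\qquad W_5:\ K=2.$$
They have genus one. Over $\mathbb Q$, their Weierstrass models are
\begin{equation}\label{models}
Y^2=X^3-X^2+X,\qquad Y^2=(X+1)(X^2+4),\qquad Y^2+(k-2)XY+kY=X^3\ \ (K=k).
\end{equation}
The zeros and poles of $x$ and $y$ are rational points. Each curve has the involution $\jmath:(x,y)\mapsto(1/x,1/y)$. Put
$$\xi_i=\log|x_i|,\qquad w_i=\log|1+x_i|-\tfrac12\xi_i,\qquad w^-=\log|1-x|-\tfrac12\xi_0.$$
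Under $\jmath$, the $\xi_i$ are odd, while the $w_i$ and $w^-$ are even.

\begin{proposition}\label{reduction}
There are cycles $\gamma_j\in H_1(W_j,\mathbb Z)$, with $\gamma_3=\pm\gamma_4$, such that $\m_j=\pm\pi^{-2}\cl{\alpha_j}(\gamma_j)$, where
$$\alpha_1=\alpha_2=\xi_0\xi_1\,dw_1,\qquad \alpha_3=\tfrac12\sum_{i\in\mathbb Z/3}\xi_i\xi_{i+1}\,dw_i,$$
$$\alpha_4=\xi_0(\xi_0+\tfrac32\xi_1)\,dw_0-\tfrac14\xi_0^2\,dw_1,\qquad \alpha_5=\xi_0(\xi_0+\tfrac32\xi_1)\,d(w_0-w^-).$$
\end{proposition}

\begin{proof}
Write $x_i=e^{i\theta_i}$, so that $dD(\mp x)=-\log|1\pm x|\,d\theta_0$. Let $\gamma_j$ be the boundary of the region $|\Phi_j|>1$. We find a primitive of $\log|\Phi_j|\,d\theta_0\wedge d\theta_1$ on this region, then apply Stokes' theorem and Lemma~\ref{reg}. The condition on $D(f_l)$ holds because $D$ vanishes on $\mathbb P^1(\mathbb Q)$.

\emph{The cases $j=1,2$.} The boundary lies on $W_j$. Its only singular point is $(-1,-1)$. There it consists of two tangent parabolas enclosing the region, so each branch is consistently oriented and $\gamma_j$ lifts to a cycle. A primitive is the negative of
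$$\bigl(2D(-x)-(j-1)D(x)\bigr)d\theta_1+D(-y)\,d\theta_0.$$
On $W_j$ we have $w_1=2w_0-(j-1)w^-$. The $2$-form of Lemma~\ref{reg} is therefore $(\xi_1d\xi_0+\xi_0d\xi_1)\wedge dw_1=d\alpha_j$.

\emph{The case $j=3$.} The boundary is the smooth curve $K=1$, and a primitive is $-\sum D(-x_i)\,d\theta_{i+1}$. The $2$-form $\sum\xi_{i+1}d\xi_i\wedge dw_i$ equals $d\alpha_3$, because $\sum w_i=0$ and $\xi_{i+1}d\xi_i-\xi_id\xi_{i+1}$ is independent of $i$.

\emph{The cases $j=3+k$.} On the torus, $|\Phi_j|^2=1+k(k-K)/|(1+x)(1+y)|^2$, so the region is $K<k$. Put
$$U=-y\,\frac{1+(1-k)x}{1+x},\qquad \Psi=D(-x)-(k-1)D(x).$$
Then $1-U=(1+y)\Phi_j$ and $d\Psi=\log|U|\,d\theta_0$. A primitive is
$$D(U)\,d\theta_0+\Psi\,d\arg(1-U)-D(-y)\,d\theta_0.$$
It extends continuously to the closure of the region, where the numerator of $1-U$ has no zero.

On $W_j$ we have $\Phi_j=-xy$. So $d\arg(1-U)=d\theta_0+\frac32d\theta_1$ on $\gamma_j$. With $w=w_0-(k-1)w^-$ and $\xi'=\xi_0+\frac32\xi_1$,
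$$\log|U|=\xi_1-\tfrac{2-k}2\xi_0-w,\qquad\log|1-U|=\xi'+w_1.$$
Since $\jmath$ preserves $\gamma_j$, we may average over $\jmath$. The even part of the $2$-form
$$\xi_0\,d\log|U|\wedge d\log|1-U|+\xi'\,d\xi_0\wedge dw-\xi_0\,d\xi_1\wedge dw_1$$
is $d\bigl(\xi_0\xi'\,dw-\frac{2-k}4\xi_0^2\,dw_1\bigr)=d\alpha_j$.
\end{proof}

\section{The four-point identity}

We prove Theorem~\ref{four} by letting the points vary and comparing Fourier coefficients. We then record the special cases needed later.

Let $\nabla=2i\,\partial/\partial\tau+k/v$ on functions of weight $k$, the real coordinates of points being held fixed. Put $\tilde\lambda=\bar\lambda/v$ and, for $\lambda\neq0$,
$$q=\lambda\tilde\lambda,\qquad p=1/q,\qquad s=\tilde\lambda/\lambda,\qquad\epsilon=p/\lambda.$$
We set $p(0)=s(0)=\epsilon(0)=0$. Here $\lambda$ has weight $-1$ and $\tilde\lambda$ has weight $1$. The operator $\nabla$ is a derivation, and
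$$\nabla\lambda=-\tilde\lambda,\qquad\nabla\tilde\lambda=0,\qquad\nabla p=ps=\lambda^{-2},\qquad\nabla s=s^2.$$
Let $G(a)=\sum p(\lambda)\chi_\lambda(a)$. Thus $g_a=-G(a)/2\pi$ and $\mathcal E_a=\sum\epsilon(\lambda)\chi_\lambda(a)$.

\begin{proof}[Proof of Theorem \ref{four}]
Write $a_i=t_i-t_{i+1}$, with the $t_i$ varying in the real torus. Let $\Theta_G$ be $\Theta$ with $G$ in place of $g$ and $\nabla$ in place of $d$. Then $\Theta=\operatorname{Re}(i\Theta_Gd\tau)/8\pi^3$. With $\mathcal E_i=\mathcal E_{a_i}$, we first show that
\begin{equation}\label{dist}
\Theta_G-\tfrac12\sum\mathcal E_i\mathcal E_{i+1}+\mathcal E_0\mathcal E_2+\mathcal E_1\mathcal E_3=\nabla H
\end{equation}
as distributions, where $H$ is invariant under $\mathrm{SL}_2(\mathbb Z)$.

Each monomial of $\Theta_G$ is a product over a spanning tree on $t_0,\dots,t_3$. So its coefficient at $\prod\chi_{\lambda_i}(t_i)$, where $\sum\lambda_i=0$, is a single product. We write $p_i=p(\lambda_i)$, and similarly for the other functions.

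\emph{Step 1: all $\lambda_i$ are nonzero.} Put $\Pi=p_0p_1p_2p_3$, $\mu=\lambda_0+\lambda_1$ and $\mu'=\lambda_0+\lambda_3$. The four stars and eight paths give the coefficient
\begin{equation}\label{coef}
\Pi\Bigl(\sum q_is_{i+2}+C+C'\Bigr),\qquad C=-\frac{(q_0-q_1)(q_2-q_3)}{\mu^2}=(\tilde\lambda_0-\lambda_1s_\mu)(\tilde\lambda_2-\lambda_3s_\mu).
\end{equation}
Here $C'$ is obtained from $C$ by exchanging $1$ and $3$. The term $C$ is absent if $\mu=0$, and $C'$ is absent if $\mu'=0$.

Take $\Pi h$ as the coefficient of $H$, where $h=q_1+q_3+\lambda_1\lambda_3(s_\mu+s_{\mu'})$. Then
$$\Pi^{-1}\nabla(\Pi h)=(q_1+q_3)(s_0+s_2)+q_1s_3+q_3s_1+\lambda_1\lambda_3\sum_{\nu=\mu,\mu'}s_\nu(s_\nu+s_0+s_2).$$
For $\mu\ne0$,
$$C-\lambda_1\lambda_3s_\mu(s_\mu+s_0+s_2)=\tilde\lambda_0\tilde\lambda_2+\tilde\mu(\lambda_1s_2-\lambda_3s_0),$$
and likewise for $C'$. The two right-hand sides, added to $q_0s_2+q_2s_0$, give
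$$s_0\bigl(\lambda_0\tilde\lambda_2+q_2-\tilde\mu\lambda_3-\tilde\mu'\lambda_1\bigr)+s_2\bigl(\lambda_2\tilde\lambda_0+q_0+\tilde\mu\lambda_1+\tilde\mu'\lambda_3\bigr)=(s_0+s_2)(q_1+q_3).$$
So \eqref{coef} equals $\nabla(\Pi h)$ when $\mu\mu'\neq0$.

If $\mu=0$, then \eqref{coef} falls short by $\Pi\tilde\lambda_0\tilde\lambda_2=\epsilon_0\epsilon_2$, which is the coefficient of $\mathcal E_0\mathcal E_2$. In the same way $\mu'=0$ accounts for $\mathcal E_1\mathcal E_3$.

\emph{Step 2: exactly one $\lambda_i$ vanishes.} By cyclic symmetry, assume $\lambda_3=0$. Put $P=p_0p_1p_2$, $\sigma=s_0+s_2$ and $r=\lambda_0/\lambda_2+\lambda_2/\lambda_0$. Only the trees in which $t_3$ is not a leaf contribute. They give
$$P\Bigl(s_1+\frac{q_0-q_1}{\lambda_2^2}+\frac{q_2-q_1}{\lambda_0^2}\Bigr)=P\bigl(s_1-\sigma(1+r)\bigr).$$
Using $s_1(\lambda_0+\lambda_2)=s_0\lambda_0+s_2\lambda_2$, we find
$$\nabla(Pr)=P\bigl(2\sigma(1+r)-s_1(r+4)\bigr),\qquad\epsilon_0\epsilon_2=Ps_1(r+2).$$
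So the coefficient is $-\frac12\nabla(Pr)-\frac12\epsilon_0\epsilon_2$. The last term is the coefficient of $\frac12\mathcal E_0\mathcal E_1$.

\emph{Step 3: two or more $\lambda_i$ vanish.} Every coefficient on the left of \eqref{dist} is now a constant multiple of $p^2\lambda^{-2}=\frac13\nabla p^3$, or is zero. This proves \eqref{dist}. The function $H$ is invariant because its coefficients have weight $0$.

\emph{Step 4: restriction to torsion points.} Put $G_i=G(t_i-\cdot)$. Let a prime denote the derivative with Fourier multiplier $\lambda$, and let $\mathcal S$ be the operator with multiplier $s$. Then $H$ is a linear combination of the absolutely convergent series $\sum p^3\chi_\lambda(t_i-t_j)$, the integrals $\int G_iG_jG_k$ and $\int G_iG_j'\mathcal E_{t_k-\cdot}$ over the torus, the two functions
$$G(t_1-t_0)G(t_1-t_2)G(t_1-t_3),\qquad\int\mathcal S(G_0G_1')\,G_2G_3',$$
and these last two with $1$ and $3$ exchanged.

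The function $\mathcal E$ is continuous. The functions $G$ and $G'$ are smooth off the origin, with singularities $\log|z|$ and $1/z$. The operator $\mathcal S$ is bounded on $L^2$, and its kernel is smooth off the origin. A partition of unity now shows that $H$ is continuous wherever the $t_i$ are distinct, except that $t_0=t_2$ is allowed. All the kernel bounds are polynomial in $v$ for $v\geq1$. So for fixed torsion points, $H$ grows polynomially at every cusp.

The function $\Theta_G$ is continuous on the same set. Indeed $\nabla G$ is locally bounded, and the coefficient of $\nabla G(t_0-t_2)$ vanishes at $t_0=t_2$. Hence \eqref{dist} holds for our fixed torsion points. By Stokes' theorem, $\nabla H$ is orthogonal to all cusp forms of weight $2$, and the theorem follows.
\end{proof}

\begin{corollary}\label{cor}
Let $a,b,a+b$ be nonzero, and in \eqref{II} also $a-b$. Then
\begin{align}
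\cl{(g_a-g_b)^2\,d(g_{a+b}-g_a)}&=3\{a,b\},\tag{I}\label{I}\\
\cl{(g_{a+b}-g_a)(g_{a-b}-g_a)\,d(g_b-g_a)}&=\tfrac12\bigl(\{a,a+b\}+\{a,a-b\}+\{a+b,a-b\}\bigr).\tag{II}\label{II}
\end{align}
Also $\{a,b\}+\{b,c\}+\{c,a\}=0$ for $c=-a-b$. These identities and Theorem~\ref{four} remain true when a constant is added to each $g_a=g_{-a}$.
\end{corollary}

\begin{proof}
For the quadruple $(a,-a,-b,b)$, the form $\Theta$ equals the form in \eqref{I} modulo exact forms. Its class is $3\{a,b\}-\frac12\{a,a\}-\frac12\{b,b\}$. Taking $b=a$ shows that $\{a,a\}=0$ if $2a\neq0$, and this is trivial if $2a=0$. This proves \eqref{I}. The cyclic sum of \eqref{I} gives the three-term relation. For $(a,b-a,a,-a-b)$, the form $\Theta$ is $-2$ times the form in \eqref{II}, modulo exact forms.

For the last claim, regard the six functions in $\Theta$ as variables, with $g_{23}=g_{01}$ and $g_{30}=g_{12}$. Then
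$$d\Theta=\sum_i(g_{i+2}-g_{i+3})\,(dg_i\wedge dg_{i+1}+dg_{i+1}\wedge dg_{i,i+1}+dg_{i,i+1}\wedge dg_i).$$
So adding constants changes $\Theta$ by an exact form and by multiples of forms $g_adg_b+g_bdg_c+g_cdg_a$ with $a+b+c=0$. By \cite[Theorem~1.2]{BrK4}, the corresponding sum of wedge products of Siegel units is a rational combination of terms $f\wedge(1-f)$. Each such term is pulled back from $\mathbb P^1$, so it has class zero.
\end{proof}

\section{Preliminaries on four modular curves}

We use the following modular curves $X$. Each is the quotient of the completed upper half-plane by the stabilizer of the listed torsion points. Each has genus one and is covered by $X(M)$.
$$\begin{array}{c|c|l|c|c}
N&X&\text{level structure}&M&[X(M):X]\\\hline
24&X_1(2,12)&R=\tau/3,\ P=\tau/4,\ T=1/2&12&6\\
14&X_1(14)&P=\tau/7,\ T=\tau/2&14&14\\
36&X(6)&\tau/6,\ 1/6&6&1\\
20&X_1(2,10)&R=\tau/5,\ T_0=1/2,\ T_1=\tau/2&10&5
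\end{array}$$
Over $\mathbb Q$, the first two curves are isomorphic to $W_1$ and $W_3$, and they have four and six rational points. Also $X_0(20)\cong W_2$. For these facts compare \eqref{models} with \cite{KN,Cremona}.

If $\sum f_ne(n\tau)$ is the newform of $E_N$, then $\omega=\sum f_nQ^n\,dQ/Q$, with $Q=e(\tau/M)$, is a holomorphic differential on $X$. Its period lattice $\Lambda$ is stable under complex conjugation.

At a cusp, a torsion point $a$ of the Tate curve has a component $c(a)\in\mathbb Q/\mathbb Z$. The homomorphism $c$ is defined up to sign. The order of $g_a$ at the cusp is half the width times $\mathbf B_2(c(a))$, where $\mathbf B_2$ is the periodic Bernoulli function.

On a curve of genus one, we identify a real divisor of degree $0$ with the function of mean $0$ that has the corresponding logarithmic singularities. Corollary~\ref{cor} allows this normalization for the $g_a$. The $\xi_i$ already have mean $0$, because they are odd under $\jmath$.

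\subsection{$L$-values from Eisenstein series}
For an odd function $\varphi$ on $(\mathbb Z/M)^2$, put $\mathcal E[\varphi]=\sum\varphi(m,n)\epsilon(m\tau+n)$. Then $\mathcal E_a=\mathcal E[\varphi_a]$ with $\varphi_a=i\operatorname{Im}\chi_\lambda(a)$. Write $\omega=2\pi i\,h\,d\tau$, and define
$$J(\varphi,\psi)=\frac1{[X(M):X]}\int_{X(M)}\mathcal E[\varphi]\,\mathcal E[\psi]\,\bar h\,du\,dv.$$
If $\gamma\in\mathrm{SL}_2(\mathbb Z)$ satisfies $\gamma^*\omega=\varepsilon\omega$, then $J(\varphi,\psi)=\varepsilon J(\varphi\circ\gamma,\psi\circ\gamma)$, where $\gamma$ acts on row vectors. We also put
$$L=L(E_N,3),\qquad\mathcal L=\frac L{4\pi^2}H^1(X,\mathbb Z),\qquad I(n)=\int_{i\infty}^n\omega,\qquad Z(n)=I(n)-I(-n).$$
Let $\delta_{m,n}$ be the indicator function of $(m,n)$ minus that of $(-m,-n)$.

\begin{lemma}\label{RS}
(a) The class $\{a,b\}$ is represented by $\operatorname{Re}(J\omega)/(4\pi^2\operatorname{vol}(\mathbb C/\Lambda))$, where $J=J(\varphi_a,\varphi_b)$. If $J\in irL\Lambda$ with $r$ real, then this class lies in $r\mathcal L$.

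(b) For every odd $\psi$,
$$[X(M):X]\,J(\delta_{0,1},\psi)=-i\sum_{m\ge1}\frac{f_m}{m^3}\sum_{n\bmod M}\psi(m,n)I(n).$$
\end{lemma}

\begin{proof}
(a) The formula follows from $\operatorname{vol}(\mathbb C/\Lambda)=4\pi^2\int_X|h|^2du\,dv$. For $\Omega,\Omega'\in\Lambda=\bar\Lambda$, the number $\operatorname{Re}(i\Omega\Omega')$ is an integer multiple of this volume.

(b) We have $\nabla(p^2\lambda)=\epsilon$ and $\nabla\epsilon=2\lambda^{-3}$. So we may replace $\mathcal E[\delta_{0,1}]\mathcal E[\psi]$ by
$$-2\Bigl(\sum\delta_{0,1}(m,n)\frac{v^2}{\lambda\bar\lambda^2}\Bigr)\Bigl(\sum\frac{\psi(m,n)}{\lambda^3}\Bigr).$$
The nonconstant part of the second series is $8\pi^3iM^{-3}\sum_{m,l\ge1}l^2\hat\psi(m,l)Q^{ml}$, where $\hat\psi(m,l)=\sum_{n\bmod M}\psi(m,n)e(nl/M)$.

In the first series, write $\lambda$ as $k$ times a primitive vector, with $k\ge1$ prime to $M$. Matrices congruent to $\operatorname{diag}(k,k^{-1})$ fix $\omega$. Unfolding therefore gives
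$$-i\sum_{k,m,l}\frac{f_{ml}\,\hat\psi(km,kl)}{k^3m^3l}=-i\sum_{m,l}\frac{f_mf_l}{m^3l}\hat\psi(m,l),$$
by the Hecke relations. To justify the rearrangement, insert a factor $(v/k^2)^s$ in the unfolded integral and continue analytically from large $s$ to $s=0$. Summing over $l$ gives (b).
\end{proof}

\subsection{Divisors with a symmetry of order three}\label{three}
Let $\rho=e(1/3)$ and $\im(c)=(c-\bar c)/\sqrt{-3}$, so that $\im(1)=0$ and $\im(\rho)=1=-\im(\rho^2)$. Fix an elliptic curve and a point $\varpi$ of order $3$ on it.

A \emph{vector} is a $\mathbb Q(\rho)$-valued function on the $2$-torsion points $O,S,S',S''$, listed in this order. For a vector $u$, let $[u]$ be the divisor with multiplicity $\operatorname{Tr}(\rho^{-j}u(b))$ at $b+j\varpi$. For a rational vector $u$ with sum $0$, let $u^\circ$ have multiplicity $u(b)$ at $b+j\varpi$.

Translation by $\varpi$ multiplies $u$ by $\rho$ in $[u]$ and acts trivially on $H^1$. Negation conjugates $u$ and acts as $-1$ on $H^1$. Up to a scalar, the only $\mathbb Q$-trilinear form on $\mathbb Q(\rho)$ with this behaviour is $\im(abc)$, and the only bilinear one is $\im(\bar ab)$.

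So there are multilinear maps $A$ and $B_{\s z}$ from rational vectors to $H^1$ with the following property. Extend them $\mathbb Q(\rho)$-linearly, and let $\s z$ be a divisor of the form $u^\circ$. Then for rational $a,a',c$,
\begin{multline}\label{rule}
\cl{([u]+a\s z)([u']+a'\s z)\,d([w]+c\s z)}\\
=\im\bigl(A(u,u';w)+B_{\s z}(a\bar u'+a'\bar u;w)-cB_{\s z}(\bar u;u')-cB_{\s z}(\bar u';u)\bigr).
\end{multline}
The map $A$ is symmetric in its first two arguments, and its cyclic sum is zero. Hence $A(u,u;u)=0$ and $A(u,w;u)=-\frac12A(u,u;w)$.

The characters of the $2$-torsion group are $\one$, $\nu=(1,1,-1,-1)$, $\nu'=(1,-1,1,-1)$ and $\nu''=\nu\nu'$. By translation invariance, $A$ and $B$ vanish on triples of characters whose product is not $\one$. We put $\s o=(1,-1,0,0)$ and $\s n=(1,1,0,0)$. Note that $A(\s o,\s o;\nu)=\frac12A(\nu',\nu'';\nu)$.

\begin{lemma}\label{divs}
For suitable choices of $O$ and $\varpi$, with $S$ and $\varpi$ rational,
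$$\cl{\alpha_2}=-\tfrac13A(\s o,\s o;\s n)+\tfrac49A(\s o,\s o;\nu),\qquad \cl{\alpha_3}=-\tfrac14A(\s o,\s o;\s n),$$
$$\cl{\alpha_4}=-\tfrac5{24}A(\s o,\s o;\s n),\qquad\cl{\alpha_5}=-\tfrac1{12}A(\nu',\nu'';\nu).$$
\end{lemma}

\begin{proof}
On $W_2$, take $O=(1,0)$ in the coordinates $(x,s)$. Negation is $(x,s)\mapsto(1/x,-xs)$, so $S=(1,\infty)$ and $S',S''=(-1,\pm i)$. The divisors of $x$, $s$ and $s-1$ show that
$$\varpi=(\infty,1),\quad -\varpi=(0,\infty),\quad \varpi+S=(0,1),\quad -\varpi+S=(\infty,0).$$
Hence $\xi_0=[(\rho^2-\rho)\s o/3]$ and $\xi_1=[\s o]$, while $w_1-[\s n/2-2\nu/3]$ has the form $u^\circ$.

On the curve $K=k$, cyclic permutation of the $x_i$ and the involution $\jmath$ have no fixed points, so they are translations. Let $i\varpi$ be the point where $(x_i,x_{i+1},x_{i+2})=(-1,0,\infty)$, and put $S=\jmath O$. Negation is $(x,y)\mapsto(1/x,xy)$, so $S',S''$ are the zeros of $1-x$. Hence
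$$\xi_i=[\rho^i(\rho^2-\rho)\s o/3],\qquad w_i=[\rho^i\s n/2],\qquad w_0-w^-=([\nu]+\nu^\circ)/3.$$
Now apply \eqref{rule}. Its terms in $c$ cancel when $u$ and $u'$ are both multiples of $\s o$.
\end{proof}

\section{Evaluation of the cubic forms}

The goal of this section is the following statement, which we prove one conductor at a time.

\begin{proposition}\label{integral}
For each $j$, the number $2\m_j/M_j$ is an integer. Moreover $\m_3/M_3=\m_4/M_4$.
\end{proposition}

\subsection{Conductor $24$}
Put $P'=P+T$ and $T'=P+P'$. Let $\sigma$, $\sigma'$, $\kappa$ be the involutions of $X$ that respectively negate $P$, negate $P'$, and exchange $P$ with $P'$. Each fixes $R$. The cusps have four types:
$$\mathrm A:\ c(P)=c(P')=\pm\tfrac14;\quad \mathrm B:\ c(P)=-c(P')=\pm\tfrac14;\quad \mathrm C:\ (c(P),c(P'))=(0,\tfrac12);\quad \mathrm D:\ (\tfrac12,0).$$
Their widths are $4,4,2,2$, multiplied by $3$ when $c(R)\neq0$. The involutions $\sigma,\sigma',\kappa$ fix the cusps of type D, C, A respectively, so they act as $-1$ on $H^1$. The product $\iota=\sigma\sigma'$ is a translation, with quotient $X_0(24)$.

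Let $\s e,\s a,\s c$ have multiplicities $(1,1,-1,-1)$, $(1,-1,0,0)$, $(0,0,1,-1)$ on the four types when $c(R)=0$, and the negatives of these when $c(R)\ne0$. Define $\s e',\s c'$ in the same way, with the factor $3$ in place of $-1$ when $c(R)\neq0$. Let $\s x$ have multiplicity $\mp12$ at the cusps with $c(R)=\frac13$ and $c(P)=\pm\frac14$, and put $\s y=\kappa^*\s x$. With $h(q)=24g_{R+q}$,
$$h(\pm P)=-\s e+3\s c\pm\s x,\qquad h(\pm P')=-\s e-3\s c\pm\s y,\qquad h(2P)=-4\s e,$$
$$h(T)=2\s e+6\s a,\qquad h(T')=2\s e-6\s a,\qquad 24g_P=\s k:=-\s e'+3\s c'.$$

The involution $\sigma$ negates $\s x,\s a$, and $\sigma'$ negates $\s y,\s a$. The involution $\kappa$ exchanges $\s x,\s y$ and negates $\s c,\s c'$. Since $f_3=-1$, the Atkin--Lehner involution at $3$ is a translation of $X_0(24)$. It negates $\s e,\s a,\s c$, so every cubic form in these three has class zero.

Put $\beta=\{R+T,R+P\}$, $\tilde\beta=24^3\beta$ and
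$$\mathcal A=\cl{\s x^2d\s a},\quad\mathcal K=\cl{\s x\s y\,d\s c},\quad\mathcal K'=\cl{\s x\s y\,d\s c'},\quad\mathcal N=\cl{\s e\s x\,d\s y},\quad\mathcal C=18\cl{(\s e+\s c)\s a\,d\s k}.$$
The symmetries give
$$\cl{\s y^2d\s a}=-\mathcal A,\quad\cl{\s c\s y\,d\s x}=-\tfrac12\mathcal K,\quad\cl{\s e\s y\,d\s x}=-\mathcal N,\quad\{R+T,R\pm P'\}=-\beta.$$
Discarding the terms that vanish by symmetry, we obtain four relations:
$$\begin{array}{ll}
\eqref{I}\text{ for }(R+T,-R-P'):&2\mathcal C+6\mathcal A=3\tilde\beta,\\
\eqref{II}\text{ for }(R+T,P):&2\mathcal C-6\mathcal A=-\tilde\beta,\\
\eqref{I}\text{ for }(R+T,R+P'):&6\mathcal A-3\mathcal K-6\mathcal N=-3\tilde\beta,\\
\text{Theorem \ref{four} for }(R+2P,-R-P,-R-P',R+T):&6\mathcal N+3\mathcal K'-\mathcal C=\tfrac32\tilde\beta.
\end{array}$$
Hence $\mathcal A=\tilde\beta/3$, $\mathcal C=\tilde\beta/2$ and $\mathcal K'-\mathcal K=-\tilde\beta$.

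Now identify $X$ with $W_1$ over $\mathbb Q$. The cusps of width $12$ are the four rational points. The divisors $\s x,\s y$ are supported there and are odd under $\iota$. Up to order and signs, they are therefore $12\operatorname{div}x$ and $12\operatorname{div}t$. So $\s x\s y=\pm72\xi_0\xi_1$, and $x\mapsto1/x$ is $\sigma$ or $\sigma'$.

The fixed points of $x\mapsto 1/x$ are $(x,t)=(-1,\pm i)$ and $(1,2\pm\sqrt3)$. The cusps of type C or D with $c(R)\neq0$ are defined over $\mathbb Q(i)$, so the two of them that are fixed are $(-1,\pm i)$. Thus $w_1=2w_0$ equals $\pm(\s c'-\s c)/4$ plus a $\kappa$-invariant divisor. We conclude that
$$\cl{\alpha_1}=\pm\tfrac1{288}(\mathcal K'-\mathcal K)=\pm48\beta.$$

Averaging over the involutions shows that $\beta$ corresponds to $J(\varphi,\psi)$, with
$$\varphi=\frac{i\sqrt3}2\sum_{m\bmod12}\ \sum_{n=1,7}(-1)^m\delta_{m,n},\qquad\psi=i\sin\frac{2\pi n}3\cos\frac{\pi n}2\cdot1_{m\text{ odd}}.$$
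The matrices fixing $R$ and $2P$ permute the $24$ vectors $(m,n)$ transitively. They multiply $\varphi,\psi,\omega$ by signs with product $1$, so all $24$ terms contribute equally. Since $f_m=0$ for even $m$, Lemma~\ref{RS} gives
$$J=3iL\bigl(Z(2)+Z(4)\bigr)=6iLZ(4).$$
The cusps $\pm4$ have the same image in $X/\iota$, so $2Z(4)\in\Lambda$. Thus $\beta\in3\mathcal L$ and $\m_1\in36L\pi^{-4}\mathbb Z=\frac12M_1\mathbb Z$.

\subsection{Conductor $14$}
The six rational cusps are those with
$$(c(P),c(T))=(\tfrac17,0),\ (\tfrac17,\tfrac12),\ (\tfrac27,0),\ (\tfrac27,\tfrac12),\ (\tfrac47,0),\ (\tfrac47,\tfrac12).$$
Passing to the quotient by $T$ is an automorphism of $X$ that permutes them cyclically in this order. Its square is the diamond operator $P\mapsto 2P$, which fixes $\omega$. So it is a translation of order $6$. Take the first, third and fourth cusps as $O$, $\varpi$ and $S$.

Subtract from $g_P$ and $g_{P+T}$ their averages under the diamond operators. The results are supported on these six cusps, with multiplicities $\frac1{21}(5,10,-1,-2,-4,-8)$ and $\frac1{21}(5,-11,-1,-2,-4,13)$. They are $[\s k]$ and $[\s h]$, where
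$$42\s k=-7\rho^2\s o-(1+5\rho)\s n,\qquad42\s h=-7\rho\,\s o+(6+9\rho)\s n.$$
Doubling $P$ multiplies these vectors by $\rho^2$. In terms of their coordinates on $\s o,\s n$,
$$A(\s h,\s h;\s k)=\s h_{\s o}(\s h_{\s o}\s k_{\s n}-\s h_{\s n}\s k_{\s o})A(\s o,\s o;\s n)=\frac{\rho+5\rho^2}{756}A(\s o,\s o;\s n).$$

Put $\beta=\{P+T,2P+T\}$. Apply \eqref{I} to $(2P+T,4P+T)$ and to $(P+T,-2P-T)$. The right-hand sides are $3\beta$ and $-3\beta$. On the left, the averages contribute equally to the two relations, by translation invariance. Subtracting gives
$$6\beta=\im\bigl((-3+3\rho^2)A(\s h,\s h;\s k)\bigr)=\tfrac{27}{756}A(\s o,\s o;\s n).$$
By Lemma~\ref{divs}, $\cl{\alpha_3}=\pm42\beta$ and $\cl{\alpha_4}=\frac56\cl{\alpha_3}$. In particular $\m_3/M_3=\m_4/M_4$.

The three-term relation gives $\beta=\{P+T,P\}-\{2P+T,P\}$. For $j=1,2$ we have
$$\varphi_{jP+T}=\varphi_{jP}-2i\sum_{d=1,9,11}\sin\frac{2\pi jd}7\sum_{m\bmod14}\delta_{m,d}.$$
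Here $\{jP,P\}=0$, because $X_1(7)$ has genus zero. A lower triangular matrix modulo $14$ with bottom row $(m,d)$ fixes $\omega$. It carries $\delta_{m,d}$ to $\delta_{0,1}$ and $\varphi_P$ to $\varphi_{dP}$. Lemma~\ref{RS} then gives
$$J(\varphi_{jP+T},\varphi_P)=-\tfrac72iL\bigl(Z(j)+Z(j+7)\bigr).$$
The cusps $\pm n$ coincide on $X$ when $7\nmid n$, so these $Z(n)$ lie in $\Lambda$. Thus $\beta\in\frac72\mathcal L$ and $\m_3\in\frac{147}4L\pi^{-4}\mathbb Z=\frac12M_3\mathbb Z$.

\subsection{Conductor $36$}
Here $\omega$ is a multiple of $\eta(\tau)^4d\tau$, and $X$ has $j$-invariant $0$. The commutator subgroup of $\mathrm{PSL}_2(\mathbb Z/6)$ is $\mathbb Z/3\times(\mathbb Z/2)^2$. It acts by translations, simply transitively on the twelve cusps. With a cusp as origin, the cusps form the kernel of $2\sqrt{-3}$. On $W_5$ the point $\varpi$ also generates the kernel of $\sqrt{-3}$, so we may identify $W_5$ with $X$.

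Write $A_\nu=A(\nu',\nu'';\nu)$, and similarly for the other two nontrivial characters. These three classes have sum zero. An automorphism $r$ of order $3$ fixing the origin permutes them cyclically.

Let $a$ be a point of order $6$. The cusp with $c(a)=0$ has the form $l+k\varpi$, with $l$ a $2$-torsion point. The cusp orders give $12g_a=[\rho^k\Delta_l]$, where $\Delta_l=\sum_{\nu\ne\one}\nu(l)\nu$. For $l\ne l'$ we have $A(\Delta_l,\Delta_l;\Delta_{l'})=4A_\nu$, where $\nu$ is the nontrivial character with $\nu(l)=\nu(l')$.

Take $a=\tau/6$ and $b=-1/6$. The points $a,b,a+b$ have distinct values of $k$ and distinct values of $l$. So \eqref{I} and \eqref{rule} give, for suitable $\nu$ and $r$,
$$4(1-r^*)A_\nu=\pm3\cdot12^3\beta,\qquad\text{that is,}\qquad A_\nu=\pm432\,(1-r^{*2})\beta,\qquad\beta=\{a,b\}.$$

We have $\varphi_b=i\sin(\pi m/3)$ and
$$\varphi_a=-i\sin\frac{2\pi n}3+i\sqrt3\sum_{j\bmod6}\delta_{j,1}.$$
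The first term contributes nothing to $J$. Indeed, it and $\varphi_b$ are fixed by a matrix that is trivial modulo $3$ and has order $2$ modulo $2$, and this matrix negates $\omega$.

Put $\zeta=e(1/6)$. The matrix $\left(\begin{smallmatrix}1&0\\j&1\end{smallmatrix}\right)$ multiplies $\omega$ by $\zeta^{-j}$. Also $f_m=0$ unless $m\equiv1\pmod6$, so $I(n)=\zeta^nI(0)$. Hence
$$J(\varphi_a,\varphi_b)=\sqrt3\,L\sum_{j,n\bmod6}\zeta^{n-j}\,i\sin\frac{\pi(1+jn)}3\,I(0)=9iL\,I(0).$$
Since $2\sqrt{-3}\,I(0)\in\Lambda$, we get $(1-r^{*2})\beta\in\frac92\mathcal L$. So all three classes $A_\nu$ lie in $1944\mathcal L$. By Lemma~\ref{divs}, $\m_5\in\frac{81}2L\pi^{-4}\mathbb Z=\frac12M_5\mathbb Z$.

\subsection{Conductor $20$}
The zeros $S',S''$ of $1+x$ are not cusps of $W_2=X_0(20)$. Our first step removes them from the calculation.

Use the model $Y^2=(X+1)(X^2+4)$, with $S=(-1,0)$, $S'=(2i,0)$, $S''=(-2i,0)$ and $\varpi=(0,2)$. The sign of $\varpi$ will not matter. Then $\varpi+S=(4,-10)$. The three lines
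$$Y=-(2+i)(X-2i),\qquad Y=(2-i)(X+2i),\qquad X=-1$$
all pass through $(-1,5i)$, which is not on the curve. They cut out the divisors
$$D_1=(\varpi+S)+(S')+(-\varpi+S''),\quad D_2=(-\varpi+S)+(S'')+(\varpi+S'),\quad D_3=(O)+2(S).$$
These are three fibres of one map to $\mathbb P^1$. Hence $\cl{V^2dU}=0$ for
\begin{align*}
U&=6(D_1-D_2)=[\sqrt{-3}\,(\nu+\rho^2\nu'+\rho\nu'')],\\
V&=6(D_1+D_2-2D_3)=[-3\cdot\one-4\nu+(2+\rho)\nu'+(2+\rho^2)\nu'']-4\nu^\circ.
\end{align*}
By \eqref{rule} this says $48B_{\nu^\circ}(\one;\nu)-24A(\nu,\nu;\one)-12A(\nu',\nu'';\nu)=0$. Thus, on $W_2$,
\begin{equation}\label{lines}
A(\s o,\s o;\nu)=2B_{\nu^\circ}(\one;\nu)-A(\nu,\nu;\one).
\end{equation}

We now pass to $X=X_1(2,10)$, and put $T_2=T_0+T_1$. The group permuting $T_0,T_1,T_2$ acts on $X$. The transposition fixing $T_0$ fixes the four cusps with $c(T_0)=0$, so these are the $2$-torsion points. Take $O$ and $S$ to be those with $c(R)=\pm\frac15$ and $\pm\frac25$; they have width $10$. The other two have $c(R)=0$ and width $2$. Choose $\varpi$ so that the cusps with $c(T_k)=0$ form $X[2]+k\varpi$.

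The diamond operator $R\mapsto2R$ is translation by $S$, with quotient $\phi:X\to W_2$. Let $\phi':W_2\to X$ be the isogeny with $\phi'\phi=-2$. Both isogenies respect $\varpi$. Both pull $\s o$ back to $\nu$ and $\s n$ back to $\one$. Lemma~\ref{divs} and \eqref{lines} therefore give, on $X$ and up to sign,
\begin{equation}\label{target}
\phi^*\cl{\alpha_2}=-\tfrac13A(\nu,\nu;\one)+\tfrac89A(\s o,\s o;\s n)-\tfrac{16}9B_{\s o^\circ}(\s n;\s o).
\end{equation}

Put $\s m=-\nu$, $\s p=3\cdot\one+2\nu$, $\s e=2\s o$ and $\s z=-\frac85\s o^\circ$. The cusp orders give
$$12g_{T_k}=[\rho^k\s p],\qquad12g_{R+T_k}=[\rho^k(\s m+\s e)]+\s z,\qquad12g_{2R+T_k}=[\rho^k(\s m-\s e)]-\s z.$$
Translation by $S$ negates $\s e,\s z$ and fixes $\s m,\s p$. So only terms with an even number of factors $\s e,\s z$ survive. For $u\in\{\s m,\s p\}$, put
$$A_u=A(\s e,\s e;u),\qquad B_u=B_{\s z}(u;\s e),\qquad B'_u=B_{\s z}(\s e;u).$$
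Also put $\Sigma=A(\s m,\s m;\s p)=3A(\nu,\nu;\one)$, so that $A(\s p,\s p;\s m)=2\Sigma$.

Let $\beta=\{R+T_0,2R+T_1\}$ and $\tilde\beta=12^3\beta$. Permuting the $T_k$ shows that $\{R+T_k,2R+T_l\}=\im(\rho^{l-k})\beta$ and $\{R+T_k,R+T_l\}=0$. Also $\mathcal E_{T_k}=0$. Expanding by \eqref{rule}, we obtain
$$\begin{array}{ll}
\eqref{I}\text{ for }(R+T_0,T_2):&A_{\s p}-3\Sigma+2B_{\s m}+2B'_{\s m}+4B_{\s p}=0,\\
\eqref{I}\text{ for }(R+T_0,-2R+T_2):&-2A_{\s m}+12B_{\s m}-4B'_{\s m}=3\tilde\beta,\\
\eqref{II}\text{ for }(R+T_1,R+T_2):&\tfrac32\Sigma-\tfrac12A_{\s p}+A_{\s m}+5B_{\s m}+B'_{\s m}+4B_{\s p}=-\tfrac12\tilde\beta,\\
\eqref{II}\text{ for }(R+T_1,2R+T_2):&5A_{\s m}-6B_{\s m}+10B'_{\s m}=\tfrac12\tilde\beta.
\end{array}$$
The second and fourth relations give $B_{\s m}=\frac13\tilde\beta$ and $A_{\s m}+2B'_{\s m}=\frac12\tilde\beta$. The other two then give $B_{\s p}=-\frac12\tilde\beta$ and $A_{\s p}-A_{\s m}-3\Sigma=\frac56\tilde\beta$. Since $6\s n=\s p-\s m$, the right side of \eqref{target} equals
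$$\tfrac1{27}(A_{\s p}-A_{\s m}-3\Sigma)+\tfrac5{54}(B_{\s p}-B_{\s m})=-\tfrac5{108}\tilde\beta=-80\beta.$$

It remains to locate $\beta$. It corresponds to $\varphi=i(-1)^m\sin\frac{2\pi n}5$ and $\psi=i(-1)^n\sin\frac{4\pi n}5$. In $\varphi$ we may replace $(-1)^m$ by $2\cdot1_{m\text{ even},\,n\text{ odd}}$. Indeed, the difference is invariant under the transposition fixing $T_1$, which also fixes $\psi$. This turns $\varphi$ into
$$2i\sum_{d=1,7}\sin\frac{2\pi d}5\sum_{\substack{m\bmod10\\ m\text{ even}}}\delta_{m,d}.$$
Using lower triangular matrices as in conductor $14$, and $f_m=0$ for even $m$, we find
$$J=\tfrac52iL\bigl(Z(8)-Z(3)\bigr)=5iLZ(8).$$
The cusps $\pm8$ coincide on $X$, so $\beta\in5\mathcal L$. The isogeny $\phi$ has degree $2$, so $\cl{\alpha_2}$ takes values in $200L(4\pi^2)^{-1}\mathbb Z$ on integral cycles. Hence $\m_2\in50L\pi^{-4}\mathbb Z=\frac12M_2\mathbb Z$. This completes the proof of Proposition~\ref{integral}.

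\begin{proof}[Proof of Theorem \ref{main}]
By Proposition~\ref{integral}, each $2\m_j/M_j$ is an integer, and the integers for $j=3$ and $j=4$ agree. By Lemma~\ref{bounds}, each lies strictly between $1$ and $3$. Hence $\m_j=M_j$ for all $j$.
\end{proof}

\end{document}
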